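\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cN}{\mathcal{N}}

\title{Nilpotent central elements in graded algebras of finite global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the centre of a connected graded algebra of finite global dimension need not be a domain. Over every field we construct a Koszul algebra with the Hilbert series and the global dimension of a polynomial ring in six variables, whose centre is neither reduced nor noetherian. In characteristic zero we prove that every finite-dimensional commutative monomial algebra is the centre of a Koszul algebra of finite global dimension.
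\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{AS87}, Artin and Schelter began the study of connected graded algebras of finite global dimension as noncommutative analogues of polynomial rings. A finitely generated commutative algebra of this kind is a polynomial ring, and in particular a domain. Whether this last property survives in the noncommutative setting is a basic question of the subject. It does for noetherian Artin--Schelter regular algebras of dimension at most four \cite{ATV91}, for Auslander regular algebras \cite{Lev92}, and for noetherian PI algebras \cite{SZ94}. See \cite{AL85} for enveloping algebras of graded Lie algebras, and \cite{Ram74, BHM83} for the parallel question about noetherian local rings.

Finite global dimension alone is not enough. The standard counterexample is $k\langle x,y\rangle/(xy)$, which has global dimension two and contains a nonzero ideal of square zero. But its centre is $k$, so it leaves open the commutative part of the question: \emph{is the centre of a connected graded algebra of finite global dimension always a domain?} The answer is yes in all the cases just listed, and yes in global dimension at most two (Proposition \ref{dim2}). To our knowledge, it has not been decided in general. We show that the answer is no, even for Koszul algebras with the numerical invariants of a polynomial ring.

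\begin{thm}[= Theorem \ref{main_sq}] \label{intro1}
Over every field $k$ there is a Koszul algebra $A$ of global dimension $6$, with Hilbert series $(1-t)^{-6}$, whose centre is $k\oplus N$, where $N$ is an ideal of the centre with $N^2=0$ and with Hilbert series $t^4(1-t)^{-2}$.
\end{thm}

Starting from this example, we obtain a large class of non-reduced rings as centres.

\begin{thm}[= Theorem \ref{main_mon}] \label{intro2}
Let $k$ have characteristic zero, and let $I\subset k[x_1,\ldots,x_r]$ be a proper monomial ideal of finite codimension. Then $k[x_1,\ldots,x_r]/I$ is isomorphic to the centre of a Koszul algebra of finite global dimension.
\end{thm}

These results do not settle the conjecture that Artin--Schelter regular algebras are domains. The algebra of Theorem \ref{intro1} satisfies the conditions on global dimension and growth in the definition of regularity, but it is not Gorenstein (Remark \ref{not_Gor}). What Theorem \ref{intro1} shows is that, without the Gorenstein condition, even the centre can fail to be reduced.

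We now describe the construction. If several vertices are allowed, a nilpotent central element is easy to find. The Auslander algebra \cite{Aus71} of the dual numbers has two vertices, arrows $\alpha$ and $\beta$ in opposite directions, and the single relation $\beta\alpha=0$. It has global dimension two, and $\alpha\beta$ is central of square zero.

The difficulty is that this uses the idempotents. The element $\alpha\beta$ commutes with $\alpha$ and $\beta$ only because the non-composable products $\alpha^2$ and $\beta^2$ vanish. If we drop the idempotents and impose $\alpha^2=\beta^2=0$ as relations, the global dimension becomes infinite. More generally, in an algebra with quadratic monomial relations, any cycle of vanishing products $y_1y_2=y_2y_3=\cdots=y_ny_1=0$ among the generators produces an infinite resolution. So we need an element that annihilates generators from both sides, although the vanishing products must not form a cycle.

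We achieve this by replacing the idempotent of the first vertex by \emph{two} commuting generators $u$ and $v$. The generator $u$ annihilates certain others from the left, and $v$ annihilates certain others from the right. Hence $vu$ annihilates on both sides, while $u$ is a source and $v$ is a sink for the vanishing products. The second vertex gets a similar pair $u',v'$, and the arrows carry one pair to the other. The central element is then $z=v\alpha\beta u$.

The resulting relations have the shape of Gateva-Ivanova's binomial skew polynomial rings \cite{Gat96}, except that some coefficients are zero. They are also close in spirit to the double Ore extensions of Zhang and Zhang \cite{ZZ08}, with non-invertible twisting. The proofs use only the diamond lemma and standard facts on Koszul algebras.

\section{Koszul algebras and normal forms}

Throughout, $k$ is a field. A \emph{connected graded algebra} is a $k$-algebra $B=\bigoplus_{n\geq0}B_n$ with $B_0=k$ and $\dim B_n<\infty$. We write $B_+$ for its augmentation ideal, $H_B(t)$ for its Hilbert series, and $Z(B)$ for its centre. The algebra $B$ is \emph{Koszul} if the module $k$ has a \emph{linear} free resolution, meaning one whose $i$-th term is generated in degree $i$.

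We use the following standard facts; see \cite[Chapters 1--3]{PP05} and \cite{Ber05}.
\begin{enumerate}
\item Graded projective modules that are bounded below are free. The global dimension of $B$, on either side, is the length of the minimal free resolution of $k$.
\item If $B$ is Koszul with quadratic dual $B^!$, then $H_B(t)H_{B^!}(-t)=1$, and the $i$-th term of the minimal resolution of $k$ has rank $\dim B^!_i$.
\item A tensor product of Koszul algebras is Koszul, and the global dimensions add.
\end{enumerate}
Recall also that $Z(B\otimes B')=Z(B)\otimes Z(B')$.

\begin{defn}
A \emph{reordering system} on generators $y_1<\cdots<y_n$ consists of one rule for each pair $i>j$, of one of the forms
\[
y_iy_j\to0,\qquad\text{or}\qquad y_iy_j\to y_py_q\quad\text{with } p\leq q \text{ and } p<i .
\]
It is \emph{confluent} if, for all $i>j>l$, the two results of applying a rule to $y_iy_jy_l$ can be reduced to a common expression by further rules. The \emph{algebra of the system} is the quotient of $k\langle y_1,\ldots,y_n\rangle$ obtained by reading the rules as equations, graded by $\deg y_i=1$.
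\end{defn}

\begin{prop} \label{PBW}
Let $B$ be the algebra of a confluent reordering system on $n$ generators. Then the monomials $y_1^{a_1}\cdots y_n^{a_n}$ form a basis of $B$. The algebra $B$ is Koszul, $H_B(t)=(1-t)^{-n}$, and $\gldim B=n$.
\end{prop}

\begin{proof}
Each rule replaces a word by zero or by a lexicographically smaller word of the same length. The only ambiguities are the words $y_iy_jy_l$ with $i>j>l$. So the first assertion is Bergman's diamond lemma \cite{Ber78}, and it gives the Hilbert series. A quadratic algebra with a quadratic Gr\"obner basis is Koszul by Priddy's theorem \cite{Pri70}; see also \cite[Chapter 4]{PP05}. Hence $H_{B^!}(t)=(1+t)^n$, and $\gldim B=n$.
\end{proof}

We will also need a way to shrink the centre. Given graded automorphisms $\sigma_1,\ldots,\sigma_s$ of $B$, let $B\langle\sigma_1,\ldots,\sigma_s\rangle$ be the algebra obtained by adjoining generators $\xi_1,\ldots,\xi_s$ of degree one, subject to
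\[
\xi_ib=\sigma_i(b)\xi_i\qquad(b\in B).
\]
This is a skew monoid ring of a free monoid. The words in $\xi_1,\ldots,\xi_s$ form a basis of it, both as a left and as a right $B$-module.

\begin{lem} \label{cut}
Let $B$ be Koszul of finite global dimension, let $s\geq1$, and put $B'=B\langle\sigma_1,\ldots,\sigma_s\rangle$.
\begin{enumerate}
\item $B'$ is Koszul, and $\gldim B'=\gldim B+1$.
\item If $s\geq2$, then $Z(B')$ is the subalgebra of $Z(B)$ fixed by all the $\sigma_i$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $P$ be the minimal resolution of $k$ as a left $B$-module. We have $B'B_+=B_+B'$, and the quotient of $B'$ by this ideal is the free algebra $F=k\langle\xi_1,\ldots,\xi_s\rangle$. Since $B'$ is free as a right $B$-module, $P'=B'\otimes_BP$ is a linear free resolution of $F$ over $B'$. Right multiplication by the $\xi_i$ gives an exact sequence of left $B'$-modules
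\[
0\to F(-1)^{s}\to F\to k\to0 .
\]
Lift the first map to a map of complexes $P'(-1)^s\to P'$. Its cone is a linear free resolution of $k$ of length $\gldim B+1$. A linear resolution is minimal, so (1) follows.

For (2), the algebra $B'$ is graded by the length of words in the $\xi_i$, and its centre is homogeneous for this grading. Let $c=\sum_wb_ww$ be central, where $w$ runs over words of a fixed length $n\geq1$. Then
\[
\sum_w\sigma_i(b_w)\,\xi_iw=\sum_wb_w\,w\xi_i .
\]
If $b_w\neq0$, the word $\xi_iw$ must occur on the right, so $w$ ends in $\xi_i$. This cannot hold for both $i=1$ and $i=2$, so $c=0$. Thus $Z(B')\subset B$. An element of $B$ commutes with $\xi_i$ exactly when it is fixed by $\sigma_i$.
\end{proof}

\section{Central zero divisors}

We first determine the smallest global dimension in which a central element can be a zero divisor. This section is not needed for the main theorems, but Example \ref{dim3} shows the mechanism behind them in its simplest form.

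\begin{prop} \label{dim2}
If $B$ is connected graded and $\gldim B\leq2$, then no nonzero central element of $B$ is a zero divisor.
\end{prop}

\begin{proof}
The centre is a graded subalgebra. By passing to components of highest degree, it suffices to treat a nonzero homogeneous central element $z$. The annihilator $T$ of $z$ is the kernel of a map between free modules, namely multiplication by $z$ on $B$. It is therefore a second syzygy, so it is projective, and hence free. Since $zT=0$, we get $T=0$.
\end{proof}

\begin{exmp} \label{dim3}
Order three generators by $v<x<u$, and take the rules
\[
ux\to0,\qquad xv\to0,\qquad uv\to vu .
\]
Both reductions of $uxv$ are zero, so the system is confluent. Its algebra is Koszul of global dimension $3$. The nonzero element $vu$ commutes with $u$ and $v$, and $x\cdot vu=0=vu\cdot x$. So $vu$ is a central zero divisor, and the bound in Proposition \ref{dim2} is sharp.
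\end{exmp}

\section{An algebra on six generators} \label{sec_six}

\begin{defn}
Order six generators by
\[
v<v'<\alpha<\beta<u'<u .
\]
Let $A$ be the algebra of the following reordering system. The entry in row $x$ and column $y$ is the right hand side of the rule for $xy$.
\begin{equation} \label{table}
\begin{array}{c|ccccc}
 & u' & \beta & \alpha & v' & v\\ \hline
u & 0 & 0 & \alpha u' & 0 & vu\\
u' & & \beta u & 0 & v'u' & 0\\
\beta & & & 0 & 0 & v'\beta\\
\alpha & & & & v\alpha & 0\\
v' & & & & & 0
\end{array}
\end{equation}
\end{defn}

Thus $A$ has the six binomial relations
\[
uv=vu,\quad u'v'=v'u',\quad u\alpha=\alpha u',\quad v\alpha=\alpha v',\quad u'\beta=\beta u,\quad v'\beta=\beta v,
\]
and nine monomial relations.

\begin{prop} \label{confl}
The system \eqref{table} is confluent. Hence $A$ is Koszul of global dimension $6$, with $H_A(t)=(1-t)^{-6}$ and with basis
\begin{equation} \label{basis}
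v^a\,v'^{\,b}\,\alpha^c\,\beta^d\,u'^{\,e}\,u^f\qquad(a,b,c,d,e,f\geq0).
\end{equation}
\end{prop}

\begin{proof}
There are twenty words to check. For the eight words
\[
uu'\alpha,\quad uu'v,\quad u\beta\alpha,\quad u\beta v',\quad uv'v,\quad u'\alpha v,\quad \beta\alpha v,\quad \beta v'v,
\]
both rules give zero at once. The other twelve reduce as follows.
\[
\begin{array}{l|l|l}
\text{word} & \text{left pair first} & \text{right pair first}\\ \hline
uu'\beta & 0 & u\beta u\to0\\
uu'v' & 0 & uv'u'\to0\\
u\beta v & 0 & uv'\beta\to0\\
u\alpha v' & \alpha u'v'\to\alpha v'u'\to v\alpha u' & uv\alpha\to vu\alpha\to v\alpha u'\\
u\alpha v & \alpha u'v\to0 & 0\\
u'\beta\alpha & \beta u\alpha\to\beta\alpha u'\to0 & 0\\
u'\beta v' & \beta uv'\to0 & 0\\
u'\beta v & \beta uv\to\beta vu\to v'\beta u & u'v'\beta\to v'u'\beta\to v'\beta u\\
u'\alpha v' & 0 & u'v\alpha\to0\\
u'v'v & v'u'v\to0 & 0\\
\beta\alpha v' & 0 & \beta v\alpha\to v'\beta\alpha\to0\\
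\alpha v'v & v\alpha v\to0 & 0
\end{array}
\]
Now apply Proposition \ref{PBW}.
\end{proof}

Each relation is homogeneous for the number of letters from $\{v,v'\}$, for the number of letters from $\{u,u'\}$, and for the number of letters $\alpha$. These three numbers define a $\mathbb Z^3$-grading on $A$.

For $w\in A$, let $\supp(w)$ be the set of monomials \eqref{basis} that occur in $w$. The next lemma reduces the computation of the centre to two families of monomials.

\begin{lem} \label{vlemma}
Let $w\in A$ be nonzero, and suppose that $vw=\lambda wv$ for some $\lambda\in k^\times$. Then $\lambda=1$, and $w$ is a linear combination of the monomials $v^au^f$ and $v^a\alpha\beta u^f$. All of these monomials commute with $v$.
\end{lem}

\begin{proof}
Left multiplication by $v$ maps the basis \eqref{basis} injectively to itself. We compute $mv$ for a basis monomial $m$, starting from $u^fv=vu^f$.
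\begin{itemize}
\item If $e>0$, then $mv=0$, since $u'v=0$.
\item If $e=0$ and $d\geq2$, then $mv=0$, since $\beta^2v=\beta v'\beta=0$.
\item If $e=d=0$, then $mv=0$ unless $b=c=0$, since $\alpha v=v'v=0$.
\item If $e=0$ and $d=1$, then $mv=v^av'^{\,b}\alpha^cv'\beta u^f$. For $c\geq1$ this equals $v^av'^{\,b}\alpha^{c-1}v\alpha\beta u^f$, which is zero unless $c=1$ and $b=0$.
\end{itemize}
So $mv\neq0$ in exactly three cases:
\begin{align*}
\text{(i)}&\quad m=v^au^f, & mv&=vm;\\
\text{(ii)}&\quad m=v^a\alpha\beta u^f, & mv&=vm;\\
\text{(iii)}&\quad m=v^av'^{\,b}\beta u^f, & mv&=v^av'^{\,b+1}\beta u^f .
\end{align*}

Put $S=\supp(w)$. The set $vS=\supp(vw)=\supp(wv)$ has $|S|$ elements, and it is contained in $\{mv : m\in S,\ mv\neq0\}$. Therefore $mv\neq0$ for all $m\in S$, and $vS=Sv$.

Suppose that $S$ contains a monomial of type (iii), and choose one, $m$, with $b$ maximal. Then $mv=vm'$ for some $m'\in S$. The exponent of $v'$ in $m'$ is $b+1>0$, so $m'$ is also of type (iii). This contradicts maximality. Hence $S$ consists of monomials of types (i) and (ii), and $wv=vw$. Since $vw\neq0$, we get $\lambda=1$.
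\end{proof}

\section{Main theorem: the square-zero case}

\begin{thm} \label{main_sq}
Let $k$ be any field. The algebra $A$ of Section \ref{sec_six} is Koszul of global dimension $6$, with Hilbert series $(1-t)^{-6}$. Its centre is $k\oplus N$, where $N$ has basis
\[
z_{a,f}=v^a\alpha\beta u^f\qquad(a,f\geq1).
\]
Moreover $N^2=0$. In particular, $Z(A)$ is neither reduced nor noetherian.
\end{thm}

\begin{proof}
The first sentence is Proposition \ref{confl}. The $z_{a,f}$ belong to the basis \eqref{basis}, so they are linearly independent.

Let $a,f\geq1$. We show that $z_{a,f}$ is central. It commutes with $v$ by Lemma \ref{vlemma}. It commutes with $u$ because $uv=vu$ and
\[
u\alpha\beta=\alpha u'\beta=\alpha\beta u .
\]
The other four generators annihilate it on both sides. On the left, $u'v=\alpha v=v'v=0$ deals with three of them, and
\[
\beta z_{a,f}=v'^{\,a}\,\beta\alpha\,\beta u^f=0 .
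\]
On the right, $uu'=u\beta=uv'=0$ deals with three of them, and
\[
z_{a,f}\,\alpha=v^a\alpha\,\beta\alpha\,u'^{\,f}=0 .
\]
Thus $z_{a,f}$ is central. Also $z_{a,f}z_{a',f'}=v^{a'}z_{a,f}\,\alpha\beta u^{f'}=0$, so $N^2=0$.

Conversely, by Lemma \ref{vlemma} every central element is a combination of the monomials $v^au^f$ and $v^a\alpha\beta u^f$ with $a,f\geq0$. These have distinct degrees in $\mathbb Z^3$, and the centre is homogeneous. So it suffices to decide which of them are central.

Let $m=v^au^f\neq1$. Then $m\alpha=v^a\alpha u'^{\,f}$ is a basis monomial. On the other hand, $\alpha m=0$ if $a>0$, while $\alpha m=\alpha u^f$ if $a=0$, in which case $f>0$. In both cases $m$ is not central.

Let $m=v^a\alpha\beta u^f$. If $a=0$, then $v'm$ is a basis monomial, while $mv'=0$ because $\beta v'=uv'=0$. If $f=0$, then $mu'$ is a basis monomial, while $u'm=0$ because $u'v=u'\alpha=0$. So $m$ is central only when $a,f\geq1$.

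Finally, $N$ is infinite-dimensional and $N^2=0$, so $N$ is not finitely generated as an ideal of $Z(A)$.
\end{proof}

Put $z=z_{1,1}$. Suppose that $q\in k^\times$ is not a root of unity. Let $\theta$ be the automorphism of $A$ that multiplies $u,u',v,v'$ by $q$, multiplies $\alpha$ by $q^{-2}$, and fixes $\beta$. It is well defined because of the $\mathbb Z^3$-grading. Since $\theta(z_{a,f})=q^{a+f-2}z_{a,f}$, we have
\begin{equation} \label{fixed}
Z(A)^\theta=k\oplus kz .
\end{equation}

\begin{cor}
If $k$ is not algebraic over a finite field, then the ring of dual numbers is the centre of a Koszul algebra of global dimension $7$ with Hilbert series $(1-t)^{-7}$.
\end{cor}

\begin{proof}
Such a field contains an element $q$ as above. Let $A'=A\langle\theta\rangle=\bigoplus_{j\geq0}A\xi^j$. It has the stated Hilbert series, and it is Koszul of global dimension $7$ by Lemma \ref{cut}(1). Its centre is homogeneous in $\xi$. If $w\xi^j$ is nonzero and commutes with $v$, then $vw=q^jwv$, so $j=0$ by Lemma \ref{vlemma}. Hence $Z(A')=Z(A)^\theta$, and we conclude by \eqref{fixed}.
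\end{proof}

\begin{rem} \label{not_Gor}
The algebra $A$ is not Artin--Schelter regular. By \cite{Smi96}, regularity would imply that $A^!$ is Frobenius. Denote the dual generators by the same letters. The strictly decreasing words form a basis of $A^!$ \cite[Chapter 4]{PP05}. In $A^!$ we have $vu=-uv$, and also $vu'=v\beta=0$, because these two words occur in no relation of $A$. Every strictly decreasing word of length five begins with $u'$, $uu'$ or $u\beta$. Therefore $v\cdot A^!_5=0$, and the pairing $A^!_1\times A^!_5\to A^!_6$ is degenerate.
\end{rem}

\section{Main theorem: the monomial case}

In this section $k$ has characteristic zero. Let
\[
D_m=k[\varepsilon_1,\ldots,\varepsilon_m]/(\varepsilon_1^2,\ldots,\varepsilon_m^2).
\]
The group $(k^\times)^m\rtimes S_m$ acts on $D_m$ by rescaling and permuting the generators.

\begin{prop} \label{inv}
For every finitely generated subgroup $\Gamma\subset(k^\times)^m\rtimes S_m$, the invariant ring $D_m^\Gamma$ is the centre of a Koszul algebra of global dimension $6m+1$.
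\end{prop}

\begin{proof}
The algebra $B=A^{\otimes m}$ is Koszul of global dimension $6m$, with centre $Z(A)^{\otimes m}$. Let $\theta_j$ be the automorphism $\theta$, for $q=2$, applied to the $j$-th factor. By \eqref{fixed}, the subalgebra of $Z(B)$ fixed by all the $\theta_j$ is $D_m$, where $\varepsilon_j$ is the element $z$ in the $j$-th factor.

The action of $(k^\times)^m\rtimes S_m$ on $D_m$ extends to an action on $B$ by graded automorphisms: we rescale the generator $\alpha$ in each factor, and permute the factors. Now apply Lemma \ref{cut} to the list consisting of $\theta_1,\ldots,\theta_m$ and a finite nonempty generating set of $\Gamma$.
\end{proof}

\begin{thm} \label{main_mon}
Let $I\subset k[x_1,\ldots,x_r]$ be a proper monomial ideal of finite codimension. Then $M=k[x_1,\ldots,x_r]/I$ is isomorphic to the centre of a Koszul algebra of finite global dimension.
\end{thm}

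\begin{proof}
After discarding the variables that lie in $I$, we may assume that $I\subset(x_1,\ldots,x_r)^2$. If no variable remains, then $M=k$ and there is nothing to prove. By Proposition \ref{inv}, it suffices to write $M$ in the form $D_m^\Gamma$.

Choose $n\geq1$ with $x_a^{n+1}\in I$ for all $a$, and put $P=\{1,\ldots,r\}\times\{1,\ldots,n\}$. For $S\subset P$ write $x^S=\prod_{(a,j)\in S}x_a$. Call $S$ \emph{admissible} if $x^S\notin I$, and let $\cN$ be the set of subsets of $P$ that are not admissible. Every $F\in\cN$ has at least two elements. Since $\cN$ is closed under passing to larger subsets,
\begin{equation} \label{adm}
S\text{ is admissible}\iff|S\cap F|\leq|F|-1\ \text{ for all }F\in\cN .
\end{equation}

Let $D$ be the algebra $D_m$ on the generators
\[
\varepsilon_p\quad(p\in P),\qquad\eta_{F,i}\quad(F\in\cN,\ 1\leq i\leq|F|-1).
\]
Let $\Gamma$ be the group generated by the following automorphisms of $D$, each of which fixes the generators that are not mentioned.
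\begin{enumerate}
\item For each $F\in\cN$, the map that multiplies every $\eta_{F,i}$ by $2$, and every $\varepsilon_p$ with $p\in F$ by $1/2$.
\item For each $F\in\cN$, the permutations of $\eta_{F,1},\ldots,\eta_{F,|F|-1}$.
\item The maps $\varepsilon_p\mapsto\varepsilon_{\pi(p)}$, $\eta_{F,i}\mapsto\eta_{\pi(F),i}$, where $\pi\in(S_n)^r$ is a permutation of $P$ that preserves the first coordinate.
\end{enumerate}
We compute the invariants in this order.

A square-free monomial
\[
\prod_{p\in S}\varepsilon_p\ \prod_{F\in\cN}\ \prod_{i\in K_F}\eta_{F,i}
\]
is fixed by the maps (1) exactly when $|K_F|=|S\cap F|$ for all $F$. By \eqref{adm}, such sets $K_F$ exist exactly when $S$ is admissible.

Next put $y_F=\sum_i\eta_{F,i}$. Then $y_F^{\,j}$ is $j!$ times the $j$-th elementary symmetric function of the $\eta_{F,i}$, and $y_F^{|F|}=0$. For any $S\subset P$ define
\[
e_S=\prod_{p\in S}\varepsilon_p\ \prod_{F\in\cN}y_F^{|S\cap F|}.
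\]
Then $e_S=0$ if $S$ is not admissible. The $e_S$ with $S$ admissible are nonzero multiples of the orbit sums, under the maps (2), of the monomials just found. So they form a basis of the subalgebra fixed by (1) and (2). We have $e_Se_{S'}=e_{S\cup S'}$ if $S$ and $S'$ are disjoint, and $e_Se_{S'}=0$ otherwise.

Finally, the maps (3) send $e_S$ to $e_{\pi(S)}$. Two subsets $S$ and $S'$ lie in the same orbit exactly when $x^S=x^{S'}$. Every monomial outside $I$ has all its exponents at most $n$, so it is of the form $x^S$. Hence $D^\Gamma$ has the basis
\[
f_c=\sum_{S\,:\,x^S=x^c}e_S,
\]
indexed by the exponents $c=(c_1,\ldots,c_r)$ with $x^c\notin I$. The same formula gives $f_c=0$ when $x^c\in I$.

Put $X_a=\sum_{j=1}^ne_{\{(a,j)\}}\in D^\Gamma$. The multiplication rule for the $e_S$ gives
\[
X_1^{c_1}\cdots X_r^{c_r}=c_1!\cdots c_r!\ f_c
\]
for all $c$. Therefore $x_a\mapsto X_a$ defines a homomorphism $M\to D^\Gamma$. It sends the monomial basis of $M$ to nonzero multiples of the basis $f_c$, so it is an isomorphism.
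\end{proof}

\begin{rem}
Three questions remain. By Proposition \ref{dim2} and Theorem \ref{main_sq}, the least global dimension in which the centre can be non-reduced lies between $3$ and $6$, and we have not determined it. All the centres computed here have irreducible spectrum, and we do not know whether this is forced. Finally, we do not know whether an Artin--Schelter regular algebra, even one of exponential growth, can have a nonzero central zero divisor.
\end{rem}

\end{document}
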